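# Limit laws for the matching of typical and of analytic observations of dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the closest simultaneous encounter of $q$ independent trajectories seen through an observation with values in $\mathbb R^m$. Suppose that the generalized dimension $D_q$ exceeds $m$ and that a Diophantine recurrence condition holds. We prove that, for prevalent $C^1$ observations, the limit law is Gumbel if and only if the system is weakly mixing. No decay of correlations is needed, and the extremal index is one. We also show that prevalent $C^1$ observations satisfy $D_q^f=\min(m,D_q)$ for all $q>1$, which was known for $q\le2$. For analytic expanding maps in any dimension, we obtain a Gumbel law with positive extremal index for every nonconstant analytic observation. We end with an application to encoded sequences.

## 1 Introduction

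When a large system is monitored by a few sensors, independent runs can give almost the same reading while being in very different states. How close the readings of $q$ runs come to each other at a common time is a question of extreme value theory. For unobserved orbits it goes back to Coelho and Collet [8], and it was linked to generalized dimensions in [6].

Caby [5] introduced an observation $f$ into the problem. His main result (Proposition 1 there) is a Gumbel law for exponentially mixing systems and regular observations. Its parameters are the dimension $D_q^f$ of the image measure and an extremal index $\theta_q^f$. Regularity means that the spectral theory of [15], or two dependence conditions, can be applied, and this is left to be checked. The extremal index is computed for interval maps and observations without critical points. The behaviour of $D_q^f$ for $q>2$ is left open.

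The latest distributional result we know of, by Aimino, Caby, Freitas and Sá Pinho [1], allows a different map for each orbit. It concerns unobserved orbits, and requires a Lasota–Yorke inequality and an invariant density bounded below. For observed orbits compared at different times, almost sure growth rates are given in [4, 10].

We improve the result of [5] in three directions.

- For typical observations of low rank, exponential mixing is replaced by weak mixing and a recurrence condition. Weak mixing is also necessary. The measure may be fractal and the map merely measurable (Theorem 1).
- For analytic expanding maps, the law holds for all nonconstant analytic observations, however degenerate (Theorem 2).
- The scale parameter $D_q^f$ of a typical $C^1$ observation is determined for every $q>1$ (Theorem 3).

A second motivation is sequence matching. In [5] this is treated for $\alpha$-mixing sources without encoding. We obtain a limit law for typical real-valued encoders of stationary sources, with no mixing assumption.

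Several ideas are borrowed. Sinai and Major [18] obtained Poisson statistics for lattice points near a rough random curve, and Theorem 1 is in their spirit. Conditional densities are used as a martingale as in [21]. Theorem 3 extends Hunt and Kaloshin [13], and is an endpoint version, with arbitrary drift, of the theorem of Falconer and Xiao [11] for Gaussian fields of index less than one.

Section 2 states the limit laws. Sections 3 and 4 treat the dimensions and the extremal index, and Section 5 treats sequences. Theorem 1 is proved in the Annex.

## 2 The setting and the limit laws

### 2.1 Statements

Let $\mathcal M\subset[0,1)^N$ be compact, with the distance $d$ of the maximum norm. Let $T:\mathcal M\to\mathcal M$ be a Borel map preserving a probability measure $\mu$. Fix an integer $q\ge2$. We write $\mu_q$ for the product measure on $\mathcal M^q$, and keep the letter $T$ for the product map. For $f:\mathcal M\to\mathbb R^m$, put $\mu_f=\mu\circ f^{-1}$ and
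$$\Delta(x)=\max_{2\le a\le q}|f(x_a)-f(x_1)|,\qquad S_r=\{x\in\mathcal M^q:\Delta(x)<r\},$$
$$M_n=\max_{0\le i<n}\big(-\log\Delta\circ T^i\big),\qquad N_{n,r}=\sum_{0\le i<n}1_{S_r}\circ T^i .$$
Thus $\{M_n\le u\}=\{N_{n,e^{-u}}=0\}$.

**Definition 1.** For real $p>1$, the lower generalized dimension of $\mu$ is
$$\underline D_p=\liminf_{r\to0}\frac{\log\int\mu(B(y,r))^{p-1}d\mu(y)}{(p-1)\log r}.$$
We write $D_p$ when the limit exists, and $\underline D_p^f$, $D_p^f$ for the same quantities for $\mu_f$.

As is standard, the integral can be replaced by $\sum_Q\mu(Q)^p$ over a grid of mesh $r$. For $\mu_f$ it can also be replaced by $r^{-m}\int\mu_f(B(w,r))^pdw$.

**Definition 2.** Let $s\ge1$ be an integer and $C^s=C^s([0,1]^N,\mathbb R^m)$. A Borel set $P\subset C^s$ is *prevalent* if there is a random element $g$ of $C^s$ such that, for every $h\in C^s$, almost surely $h+g\in P$.

Since $C^s$ is separable, this is the notion of [14]. Finite intersections of prevalent sets are prevalent, and so are complements of proper closed subspaces. The sets considered below are Borel, because monotonicity in $n$ and $r$ reduces all limits to countably many sequences.

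We make two assumptions. The case of [5] is $s=1$.

**(H1)** $\underline D_q>sm$.

**(H2)** There is $\gamma>sm$ such that, for $\mu_{q-1}$-almost every $x$,
$$\inf_{j\ge1}\ j\prod_{a=1}^{q-1}d(T^jx_a,x_a)^\gamma>0.$$

Put $b=m(q-1)$, and let $v$ be the $(q-1)$-th power of the volume of the unit ball of $\mathbb R^m$. Let $\Pi$ be the conditional expectation on the invariant sets of $(\mathcal M^q,T,\mu_q)$.

**Theorem 1.** *Assume (H1) and (H2). For a prevalent set of $f\in C^s$, the following hold.*

*(a) The measure $\mu_f$ has a density $\rho_f\in L^q$. As $r\to0$, $r^{-b}\,\Pi1_{S_r}$ converges in $L^1(\mu_q)$ to a function $\Lambda_f$ with mean $c_f=v\int\rho_f^q$.*

*(b) If $r\to0$ and $nr^b\to t\in(0,\infty)$, then for every $k\ge0$*
$$\mu_q(N_{n,r}=k)\to\int e^{-t\Lambda_f}\frac{(t\Lambda_f)^k}{k!}\,d\mu_q .$$

*(c) The variable $bM_n-\log n$ converges in distribution to a Gumbel law if and only if $T$ is weakly mixing. In that case $\Lambda_f=c_f$ and*
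$$\mu_q\Big(M_n\le\frac{\log(c_fn)+u}{m(q-1)}\Big)\to\exp(-e^{-u}),$$
*so that $D_q^f=m$ and $\theta_q^f=1$.*

The second result needs neither genericity nor a dimension condition.

**Theorem 2.** *Let $T$ be a real-analytic expanding map of a compact connected analytic manifold, with absolutely continuous invariant probability $\mu$. Let $f$ be any nonconstant real-analytic map into $\mathbb R^m$. Then there are a rational $\tau>0$, an integer $\nu\ge0$, and numbers $c>0$ and $\theta\in(0,1]$ such that*
$$\mu_q(S_r)\sim c\,r^\tau|\log r|^\nu,\qquad D_q^f=\frac{\tau}{q-1},$$
$$\mu_q\Big(M_n\le\frac{\log(cn)+\nu\log(\tau^{-1}\log n)+u}{\tau}\Big)\to\exp(-\theta e^{-u}).$$
*The extremal index is*
$$\theta=\lim_{k\to\infty}\lim_{r\to0}\mu_q\big(T^jx\notin S_r\text{ for }1\le j\le k\ \big|\ x\in S_r\big),$$
*and all these limits exist.*

The $\log\log n$ term is absent from the normalization in [5]. Section 4.2 shows that it does occur.

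### 2.2 On the hypotheses of Theorem 1

If $t<\underline D_q$, Markov's inequality and the Borel–Cantelli lemma show that the sets
$$E_{t,c}=\{y:\ \mu(B(y,\rho))\le\rho^t/c\ \text{ for all }\rho>0\}\tag{1}$$
exhaust almost all of $\mathcal M$ as $c\to0$. Any closed ball of radius $\rho$ meets $E_{t,c}$ in measure $O(\rho^t)$.

**Proposition 1.** *Suppose that there is $t>sm$ such that, for sets $E$ of measure arbitrarily close to one,*
$$\mu\{y\in E:d(T^jy,y)\le\rho\}\le C_E\,\rho^t\qquad(j\ge1,\ \rho\ge j^{-1/(sm)}).\tag{2}$$
*Then (H2) holds. Moreover, (2) follows from (H1) if correlations of Lipschitz functions are $O(\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}\,j^{-p})$ with $p>1+(N+2)/(sm)$.*

**Proof.** Take $sm<\gamma<t$, and suppose that $\prod_ad(T^jx_a,x_a)^\gamma\le1/j$. Then there are dyadic numbers $\rho_a\in[j^{-1/\gamma},1]$ with $d(T^jx_a,x_a)\le\rho_a$ and $\prod_a\rho_a\le Cj^{-1/\gamma}$. By (2), this event has measure $O((\log j)^qj^{-t/\gamma})$ within $E^{q-1}$. It therefore occurs for finitely many $j$, almost surely. In particular no $x_a$ is periodic, and (H2) follows.

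For the second claim we use the covering argument familiar from [20]. Take $E=E_{t,c}$ with $t$ slightly above $sm$, and a maximal $\rho$-separated set of points $z\in E$. Let $\varphi_z$ be a Lipschitz cutoff equal to one on $B(z,2\rho)$ and supported in $B(z,3\rho)$. The left side of (2) is at most
$$\sum_z\int\varphi_z\cdot\varphi_z\circ T^j\,d\mu\le C\rho^t+C\rho^{-N-2}j^{-p}\le C\rho^t.\qquad∎$$

For example, Theorem 1 applies for all $q$ to scalar $C^1$ observations of area-preserving Anosov diffeomorphisms of the torus and of dispersing billiard maps.

**Remark 1.** The dimension condition cannot be dropped. If $\underline D_q<m$, no Lipschitz $f$ has $\rho_f\in L^q$. The Gumbel law itself can also fail. Take the shift with a Bernoulli measure on the central Cantor set of ratio $\lambda<1/3$. Distances between its points avoid the intervals $(\lambda^{k+1},(1-2\lambda)\lambda^k)$. So, for every $f$ that is $C^1$-close to the identity, $M_n$ avoids a periodic family of intervals. No translate of $M_n$ then has a Gumbel limit, although the system is exponentially mixing.

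**Remark 2.** The recurrence condition cannot be dropped either. Put $\delta_p=\sup_yd(T^py,y)$. Condition (H2) implies $\inf_pp\,\delta_p^{(q-1)\gamma}>0$, and is equivalent to this for rotations of tori. Suppose instead that $p\,\delta_p^{(q-1)m}\to0$ along a subsequence. Take $n=Kp$ and $r=n^{-1/b}$, where $K\to\infty$ so slowly that $K\delta_p=o(r)$. For Lipschitz $f$, a visit to $S_r$ before time $n$ forces a visit to $S_{2r}$ before time $p$. If $\rho_f\in L^q$, this gives $\mu_q(N_{n,r}>0)=O(1/K)$, so (b) fails.

## 3 The generalized dimensions of a typical image measure

### 3.1 A random perturbation

Choose $\phi\in C_c^\infty((-1,1)^N)$ with $\sum_{z\in\mathbb Z^N}\phi(y-z)^2=1$. Let $\xi_{l,z}$ be independent standard Gaussian vectors in $\mathbb R^m$, and set
$$g_l(y)=l^{-2}2^{-sl}\sum_z\xi_{l,z}\,\phi(2^ly-z),\qquad g=\sum_{l\ge1}g_l .$$
Since $\mathbb E\|g_l\|_{C^s}\le Cl^{-3/2}$, almost surely $g\in C^s$.

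In this section and in the Annex, $h\in C^s$ is arbitrary and
$$f=h+g,\qquad f_l=h+\sum_{j\le l}g_j,\qquad \mathcal F_l=\sigma(\xi_{j,z}:j\le l).$$
The symbols $\mathbb P$ and $\mathbb E$ refer to $g$. We use two properties of the tail $f-f_l$, which is independent of $\mathcal F_l$.

- At each point it has law $\mathcal N(0,\sigma_l^2I)$, where $\sigma_l\asymp(l+1)^{-2}2^{-sl}$ and $\sigma_l\le2^{-sl}$.
- Its values at two points at distance at least $2^{-l}$ involve disjoint sets of the variables $\xi$.

**Lemma 1.** *Let $p>1$, $0<\alpha\le m$ and $s\alpha<\underline D_p$. Then*
$$\mathbb E\int\mu_f(B(w,r))^pdw\le Cr^{m+\alpha(p-1)}\qquad(r>0).$$

**Proof.** For a dyadic cube $Q$ put $W_Q(w)=\mu(Q\cap f^{-1}B(w,r))$. Let $J_l=\sum_Q\mathbb E\int W_Q^p\,dw$, the sum being over cubes of side $2^{-l}$. We must bound $J_0$.

Fix $s\alpha<t<\underline D_p$, so that $\sum_Q\mu(Q)^p\le C2^{-lt(p-1)}$. We have $W_Q\le\mu(Q)$ and $\int W_Q\,dw=Cr^m\mu(Q)$. Hence
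$$J_l\le Cr^m2^{-lt(p-1)}.\tag{3}$$

Rosenthal's inequality [19] states that independent variables $X_i\ge0$ satisfy
$$\mathbb E\Big(\sum X_i\Big)^p\le C_p\Big[\Big(\sum\mathbb EX_i\Big)^p+\sum\mathbb EX_i^p\Big].$$
Split $Q$ into cubes $Q'$ of side $2^{-l-L}$, and sort these into $2^N$ classes by the parities of their positions. Given $\mathcal F_{l+L}$, the $W_{Q'}$ within a class are independent. Therefore
$$\mathbb EW_Q^p\le C_0\Big(\mathbb E\big[\mathbb E(W_Q|\mathcal F_{l+L})^p\big]+\sum_{Q'}\mathbb EW_{Q'}^p\Big),$$
with $C_0=C_0(p,N)$. The Gaussian tail gives
$$\mathbb E(W_Q|\mathcal F_{l+L})\le\mu(Q)\min\{1,(r/\sigma_{l+L})^m\}\le\mu(Q)(r/\sigma_{l+L})^\alpha.$$
Use this on $p-1$ of the $p$ powers, integrate in $w$, and sum over $Q$:
$$J_l\le Cr^{m+\alpha(p-1)}\sigma_{l+L}^{-\alpha(p-1)}2^{-lt(p-1)}+C_0J_{l+L}.$$
Choose $L$ with $C_0<2^{L(t-s\alpha)(p-1)}$ and iterate from $l=0$. The resulting series converges, and $C_0^jJ_{jL}\to0$ by (3). ∎

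### 3.2 The whole spectrum

**Theorem 3.** *Let $\mu$ be any probability measure on $\mathcal M$. For a prevalent set of $f\in C^1$, and for all $p>1$,*
$$\underline D_p^f=\min(m,\underline D_p).$$
*If $D_p$ exists, so does $D_p^f$. If $\underline D_p>m$, then $\mu_f$ has a density in $L^p$.*

**Proof.** Lipschitz maps do not increase lower or upper generalized dimensions, and these are at most $m$ in $\mathbb R^m$. Conversely, apply Lemma 1 with $s=1$ and the Borel–Cantelli lemma along dyadic $r$. This gives $\underline D_p^f\ge\alpha$ almost surely, for every $\alpha<\min(m,\underline D_p)$.

If $\underline D_p>m$, take $\alpha=m$. By Fatou's lemma, the functions $r^{-m}\mu_f(B(\cdot,r))$ are almost surely bounded in $L^p$ along a subsequence. So $\mu_f$ has an $L^p$ density.

Finally, $\underline D_p$ is nonincreasing and $\frac{p-1}{p}\underline D_p$ is nondecreasing in $p$. Hence $\underline D_p$ is continuous, as is $\underline D^f_p$, and rational $p$ suffice. ∎

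The class $C^1$ matters here. For length measure on a circle, any scalar $C^2$ observation gives mass at least $c\sqrt r$ to the $r$-neighbourhood of its maximum. Thus $\underline D_p^f\le p/(2p-2)<1$ for $p>2$.

## 4 The extremal index of analytic observations

### 4.1 Proof of Theorem 2

Put
$$V_k(r)=\mu_q\{x\in S_r:\ T^jx\notin S_r\text{ for }1\le j\le k\},\qquad V_0(r)=\mu_q(S_r).$$

*Asymptotics.* The invariant density is positive and analytic [17]. Cover $\mathcal M^q$ by finitely many compact analytic coordinate boxes, and remove their overlaps. In these coordinates, the sets defining $V_k(r)$ form a bounded semianalytic family in $(r,x)$.

By [7, 9], the integral of a bounded globally subanalytic function over such a family is a polynomial in globally subanalytic functions of $r$ and their logarithms. Such functions have convergent Puiseux expansions at $0^+$. So each $V_k$ either vanishes near $0$ or is equivalent to $c\,r^\tau|\log r|^\nu$, with $\tau$ rational and $\nu\ge0$ an integer.

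We have $V_0>0$. Also $V_0(r)\to\mu_q(\Delta=0)=0$, because $f$ is analytic and nonconstant. This proves the first formula of the theorem, with $\tau>0$. Since $0\le V_k\le V_0$, the limits $\theta_k=\lim_{r\to0}V_k/V_0$ exist. They decrease to some $\theta\ge0$.

*Short returns.* The product map is expanding. Its transfer operator $\mathcal L$ with respect to $\mu_q$ satisfies [3]
$$\Big\|\mathcal L^j\psi-\int\psi\,d\mu_q\Big\|_\infty\le C\vartheta^j\|\psi\|_{\rm Lip},\qquad\vartheta<1.\tag{4}$$
Take $1_{S_r}\le\psi\le1_{S_{r+\delta}}$ with $\|\psi\|_{\rm Lip}\le C/\delta$ and $\delta=\vartheta^{j/2}$. Then $\mathcal L^j1_{S_r}\le V_0(r+\delta)+C\delta$. Hence, for some $\vartheta_1<1$,
$$\mu_q(S_r\cap T^{-j}S_r)=\int_{S_r}\mathcal L^j1_{S_r}\,d\mu_q\le CV_0(r)\,(r^{\tau/2}+\vartheta_1^j).\tag{5}$$

*Positivity of $\theta$.* For fixed $k$, (5) gives $\int N_{k,r}^2\,d\mu_q\le(C'+o(1))kV_0$, with $C'$ independent of $k$. Decomposing according to the last visit and using Cauchy–Schwarz,
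$$\sum_{j<k}V_j=\mu_q(N_{k,r}>0)\ge\frac{kV_0}{C'+o(1)}.$$
Thus $k^{-1}\sum_{j<k}\theta_j\ge1/C'$ for all $k$, and $\theta\ge1/C'$.

*The limit law.* We use a recursion in the manner of [12]. Let $F_n=\mu_q(N_{n,r}=0)$. By invariance, $F_n-F_{n+1}=V_n$.

Fix $k$, and let $A$ be the set defining $V_k$. Take $1_{S_r}\le\chi\le1_{S_{r+r^2}}$ with $\|\chi\|_{\rm Lip}\le Cr^{-2}$. The function $\chi\prod_{j=1}^k(1-\chi\circ T^j)$ has Lipschitz norm $O(r^{-2})$. Its $L^1$ distance from $1_A$ is at most $(k+1)(V_0(r+r^2)-V_0(r))=o(V_0)$. With $G=\lceil\log^2r\rceil$, (4) therefore gives
$$\mu_q(A\cap T^{-G}E)=V_k\,\mu_q(E)+o(V_0),$$
uniformly over Borel sets $E$.

For $n\ge G$, let $E$ be the event of no visit at times $1,\dots,n-G$. Discarding the returns at times $k<j\le G$ by (5), we get
$$|V_n-V_kF_{n-G}|\le C\vartheta_1^kV_0+o(V_0).$$
Also $0\le F_{n-G}-F_n\le GV_0\to0$. Letting $r\to0$ and then $k\to\infty$ yields
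$$F_{n+1}=(1-\theta V_0)F_n+o(V_0),$$
uniformly in $n\ge G$. Since $F_G\to1$ and $\theta>0$, it follows that $\sup_n|F_n-e^{-\theta nV_0}|\to0$. The thresholds $u_n$ in the theorem satisfy $nV_0(e^{-u_n})\to e^{-u}$. ∎

### 4.2 Scalar observations on the circle

Every smooth scalar observation on the circle has critical points, and they determine the parameters.

**Proposition 2.** *In Theorem 2, let $\mathcal M$ be the circle and $m=1$. Let $k\ge2$ be the largest order of vanishing of $f-f(y)$ at a point $y$. Then*
$$D_q^f=\frac{q}{k(q-1)},$$
*and $\nu=1$ if $q=k=2$, while $\nu=0$ otherwise. If no iterate $T^j$, $j\ge1$, maps a critical point of $f$ to a critical point, then $\theta=1$.*

**Proof.** At distance $y$ from the critical values, the density of $\mu_f$ is $O(y^{1/k-1})$. This order is attained on one side of one of them. Hence
$$V_0(r)\asymp r^{q-1}\int_r^1y^{q(1/k-1)}dy.$$
This is of order $r|\log r|$ if $q=k=2$, and $r^{q/k}$ otherwise.

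Fix $j$ and a neighbourhood $U$ of the critical set with $U\cap T^{-j}U=\emptyset$. The image of $\mu|_{U^c}$ has bounded density. Integrating first in $x_1$, the measure of $S_r\cap\{x_1\notin U\}$ is $O(r)$ for $q=2$, and $O(r^{1+(q-1)/k}|\log r|)$ for $q\ge3$. In both cases it is $o(V_0)$.

For $x\in S_r\cap T^{-j}S_r$, one of $x_1$ and $T^jx_1$ lies outside $U$. So this set has measure $o(V_0)$, and $\theta=1$. ∎

In contrast, the formula of [5, Proposition 2], which assumes $f'\ne0$, gives an index below one.

## 5 Application to the matching of encoded sequences

Let $\mu$ be a stationary measure on $\mathcal A^{\mathbb N}$, with $\mathcal A$ finite, and let $T$ be the shift. Its lower Rényi entropy is
$$\underline H_q=\liminf_{k\to\infty}\frac{\log\sum_{|w|=k}\mu([w])^q}{(1-q)k}.$$
Fix $\beta>0$ and an integer $p$ with $e^{-\beta p}<1/2$. Record the letters with exponentially fading weights:
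$$\iota(x)=c_0\sum_{i\ge0}e^{-\beta i}\,\mathbf e_{(x_i,\ i\bmod p)}\in[0,1)^{N},\qquad N=p|\mathcal A|.$$
Here the $\mathbf e$ are the basis vectors and $c_0>0$ is small.

If $x$ and $y$ first differ at place $k$, the coordinate $(x_k,k\bmod p)$ shows that $d(\iota x,\iota y)\asymp e^{-\beta k}$. We identify the sequence space with its image, so that $\underline D_q=\underline H_q/\beta$. An observation $f$ then defines the encoder $f\circ\iota$, and $M_n$ measures the best agreement of $q$ independent encoded sequences at a common position.

**Theorem 4.** *If $\underline H_q>m\beta$, all conclusions of Theorem 1 hold for a prevalent set of $f\in C^1$. In particular, $bM_n-\log n$ has a Gumbel limit exactly when the source is weakly mixing.*

**Proof.** We check (2), using an argument of Kontoyiannis [16]. Take $m<t<\underline H_q/\beta$.

The quantity $-\frac1k\log\mu(x_0^{k-1}\mid x_k^\infty)$ is a Birkhoff average of the information function. By the Shannon–McMillan–Breiman theorem, it has the same almost sure limit as $-\frac1k\log\mu([x_0^{k-1}])$. By Markov's inequality and Borel–Cantelli, this limit is at least $\underline H_q$. So, on sets $E$ of measure close to one,
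$$\mu(x_0^{k-1}\mid x_k^\infty)\le C_Ee^{-\beta tk}\quad\text{for all }k.$$
Given $x_k^\infty$ and $j\ge1$, exactly one prefix $x_0^{k-1}$ satisfies $x_i=x_{i+j}$ for all $i<k$. Within $E$, this event therefore has measure at most $C_Ee^{-\beta tk}$. This is (2). ∎

**Remark 3.** Theorem 4 does not cover the unencoded block length of [5, Theorem 1]. That length is an integer, so its translates cannot converge to a continuous law. The statement in [5] has to be read with a correction for rounding.

## 6 Annex (proof of Theorem 1)

Since $d\le1$, we can fix $sm<\gamma<\gamma'<\underline D_q$ such that (H2) holds with exponent $\gamma'$.

### 6.1 Good sets

**Lemma 2.** *There are Borel sets $G\subset\mathcal M^q$ of measure arbitrarily close to one, each with a constant $c>0$, such that every $x\in G$ satisfies:*

- *(G1) $x_a\in E_{\gamma',c}$, and $d(x_a,x_{a'})\ge c$ for $a\ne a'$.*
- *(G2) $j\prod_{a\in I}d(T^jx_a,x_a)^{\gamma'}\ge c$ for all $j\ge1$ and all $I\subset\{1,\dots,q\}$ with $|I|\le q-1$.*
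- *(G3) If $j\ge1$ and $T^jx\in G$, then $\max_ad(T^jx_a,x_{\pi(a)})^{(q-1)\gamma}\ge c/j$ for every permutation $\pi$.*

**Proof.** The measure $\mu$ has no atoms. By (1) and (H2), the set $G'$ defined by (G1) and (G2) has measure close to one when $c$ is small.

Condition (G2) gives a counting bound. Fix $|I|\le q-1$ and closed balls $B_a$ of radii $\rho_a$. Consider the times $j\le n$ at which $(T^jx_a)_{a\in I}$ lies in $\prod_{a\in I}B_a$ and extends to a point of $G'$. They are spaced by at least $c\prod(2\rho_a)^{-\gamma'}$, so their number is at most
$$1+Cn\prod_{a\in I}\rho_a^{\gamma'}.\tag{6}$$

For $\pi=\mathrm{id}$, (G3) follows from (G2). Otherwise choose $a_0$ with $a_1=\pi(a_0)\ne a_0$, and put $\rho=2^{-(l-1)/((q-1)\gamma)}$. Consider the set of $x\in G'$ for which some $1\le j\le2^l$ satisfies $T^jx\in G'$ and $\max_ad(T^jx_a,x_{\pi(a)})\le\rho$.

Freeze all coordinates except $x_{a_1}$. The constraints with $a\notin\{a_0,a_1\}$ do not involve $x_{a_1}$. By (6), they leave at most $1+C2^l\rho^{(q-2)\gamma'}$ possible times $j$. For each of these, $x_{a_1}$ must lie in $E_{\gamma',c}$ and within $\rho$ of $T^jx_{a_0}$. The set thus has measure at most
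$$C\big(\rho^{\gamma'}+2^l\rho^{(q-1)\gamma'}\big),$$
which is summable in $l$.

Also, $x_{a_1}\ne T^jx_{a_0}$ for all $j$, almost surely. By Borel–Cantelli, almost every $x\in G'$ satisfies the inequality in (G3) with a constant depending on $x$, whenever $T^jx\in G'$. Removing a small set makes the constant uniform. ∎

### 6.2 Two-point estimates

Fix such a set $G$, and $l_0\geq1$ with $2^{-l_0}\le c$. From now on $l>l_0$, and constants may depend on $G$.

Write $\Phi(x)=(f(x_a)-f(x_1))_{a\ge2}\in\mathbb R^b$, and define $\Phi_l$ likewise from $f_l$. For $x\in G$, the conditional law of $\Phi(x)-\Phi_l(x)$ given $\mathcal F_l$ is $\mathcal N(0,\sigma_l^2\Sigma)$, where $\Sigma$ is a fixed invertible matrix. Let $\Gamma_l$ be its density, and put
$$Z_l(x)=\Gamma_l(\Phi_l(x)),\qquad P_{l,r}(x)=\mathbb P(x\in S_r\mid\mathcal F_l).$$
Both functions are set to zero outside $G$. For each $x$, the sequence $Z_l(x)$ is a nonnegative martingale, and $P_{l,r}(x)/(vr^b)\to Z_l(x)$ as $r\to0$. Moreover,
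$$Z_l\le C\sigma_l^{-b},\qquad\mathbb EZ_l\le C,\qquad P_{l,r}\le C(r/\sigma_l)^b,\qquad\mathbb EP_{l,r}\le Cr^b.\tag{7}$$

Because of the term $g_{l_0+1}$, the vector $\Phi_l(x)$ has a density bounded uniformly in $l$ and $x\in G$. Since $\|\Gamma_l(\cdot-u)-\Gamma_l\|_{L^1}\le C|u|/\sigma_l$, we obtain
$$\mathbb E\,|r^{-b}P_{l,r}(x)-vZ_l(x)|\le Cr/\sigma_l.\tag{8}$$

For $x,y\in G$, write $x\sim y$ if $d(y_a,x_{a'})<2^{-l}$ for some $a,a'$. If $x\not\sim y$, the tails $f-f_l$ at $x$ and at $y$ involve disjoint sets of variables. Define
$$\delta_a=\max\Big\{2^{-l},\ \min_{a'}d(y_a,x_{a'})\Big\},\qquad w_l(x,y)=l^{2b}\prod_{a\ne a_*}\delta_a^{-sm},$$
where $a_*$ is an index minimizing $\delta_a$. Note that $w_{l+1}\le Cw_l$.

**Lemma 3.** *For $x,y\in G$,*
$$\mathbb E[P_{l,r}(x)P_{l,r}(y)]\le Cr^{2b}w_l(x,y),\qquad\mathbb E[Z_l(x)Z_l(y)]\le Cw_l(x,y).$$
*If $r\le\sigma_l$, then also $\mathbb P(x\in S_r,\ y\in S_r)\le Cr^b\sigma_l^b\,w_l(x,y)$.*

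**Proof.** Let $\ell_a\in[l_0,l]$ be the least integer with $2^{-\ell_a}\le\delta_a$. Then $\sigma_{\ell_a}^{-m}\le Cl^{2m}\delta_a^{-sm}$.

Let $\tilde f$ be $f_l$ plus an independent copy of $f-f_l$. The first expectation is the probability that $x\in S_r$ for $f$ and $y\in S_r$ for $\tilde f$. For $a\ne a_*$, the variables occurring in $\eta_a=\tilde f(y_a)-f_{\ell_a}(y_a)$ occur in no $f(x_{a'})$, and in no $\tilde f(y_{a'})$ with $a'\ne a$. Condition on all the other variables.

The event at $y$ requires $|\tilde f(y_a)-\tilde f(y_{a_*})|<2r$ for each $a\ne a_*$. The $\eta_a$ are independent with laws $\mathcal N(0,\sigma_{\ell_a}^2I)$. So the conditional probability is at most $\prod_{a\ne a_*}(2r/\sigma_{\ell_a})^m$. The event at $x$ has probability at most $Cr^b$. This proves the first bound, and Fatou's lemma gives the second.

For the third, argue with $f$ in place of $\tilde f$, using only the indices with $\ell_a<l$. Each index $a\ne a_*$, used or not, contributes a factor at most $(2\sigma_l/\sigma_{\ell_a})^m$. ∎

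Let $w_l^*(x,y)=w_l(x,y)$ if $x,y\in G$ and $x\sim y$, and $w_l^*(x,y)=0$ otherwise.

**Lemma 4.** *There is $\varepsilon>0$ such that, for all $x\in\mathcal M^q$, $n\ge2^{sbl}$ and $0\le i<n$,*
$$\sum_{0\le j<n,\ j\ne i}w_l^*(T^ix,T^jx)\le Cn2^{-\varepsilon l},\qquad\int w_l^*(x,y)\,d\mu_q(y)\le C2^{-\varepsilon l}.$$

**Proof.** Put $\kappa=sm$ and $z=T^ix$, and assume $z\in G$. Classify the points $y\in G$ with $z\sim y$ by recording two things for each $a$: the index $\pi(a)$ of a coordinate of $z$ nearest to $y_a$, and the dyadic number $\rho_a$ with $\rho_a/2<\delta_a\le\rho_a$. There are $O(l^q)$ classes.

In a given class, relabel so that $2^{-l}=\rho_1\le\dots\le\rho_q$. There $w_l\le Cl^{2b}\prod_{a\ge2}\rho_a^{-\kappa}$. By (6), the orbit visits the class at most $1+Cn\prod_{a<q}\rho_a^\gamma$ times. Apart from powers of $l$, the second term of this count contributes
$$Cn\prod_{a<q}\rho_a^\gamma\prod_{a\ge2}\rho_a^{-\kappa}\le Cn\prod_{a<q}\rho_a^{\gamma-\kappa}\le Cn2^{-l(\gamma-\kappa)}.$$

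For the first term, we may suppose that the class is visited at some time $j\ne i$. Either $\rho_q\ge c/2$, or $\pi$ is a permutation by (G1) and then (G3) applies. In both cases $\rho_q\ge C^{-1}n^{-1/((q-1)\gamma)}$. Since $n\ge2^{l\kappa(q-1)}$, the contribution is at most
$$C2^{l\kappa(q-2)}n^{\kappa/((q-1)\gamma)}\le Cn2^{-l\kappa(1-\kappa/\gamma)}.$$
Summing over the classes proves the first bound.

For the second, classify relative to $z=x$. By (G1), each class has measure at most $C\prod_a\rho_a^\gamma$, and so contributes at most $Cl^{2b}2^{-l\gamma}$. ∎

### 6.3 Convergence

Write $A_n\psi=\frac1n\sum_{i<n}\psi\circ T^i$. All norms are taken with respect to $\mu_q$.

**Step 1: an ergodic theorem for the conditional densities.** Put $\zeta_l=Z_{l+1}-Z_l$ and $n_l=\lceil l^4\sigma_l^{-b}\rceil$. If $x\not\sim y$, then $\mathbb E[\zeta_l(x)\zeta_l(y)]=0$. In all cases,
$$\mathbb E[\zeta_l(x)\zeta_l(y)]\le\mathbb E[Z_{l+1}(x)Z_{l+1}(y)].$$
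By (7) and Lemmas 3 and 4,
$$\mathbb E\|A_{n_l}\zeta_l\|_2^2\le C\big(\sigma_l^{-b}/n_l+2^{-\varepsilon l}\big)\le Cl^{-4}.$$
So the numbers $e_l=\|A_{n_l}\zeta_l\|_1$ are almost surely summable. Also $K=\sup_l\|Z_l\|_1$ is almost surely finite, since $\|Z_l\|_1$ is a nonnegative martingale.

As $\|\Pi\zeta_l\|_1\le e_l$, the functions $\Pi Z_l$ converge in $L^1$ to some $\Lambda^G$. Cutting time into blocks of length $n_j$ gives $\|A_n\zeta_j\|_1\le e_j+2Kn_j/n$. Hence, for $L<l$,
$$\|A_nZ_l-\Lambda^G\|_1\le\|A_nZ_L-\Pi Z_L\|_1+2\sum_{j\ge L}e_j+CK\,n_l/n.$$
Apply the $L^1$ ergodic theorem to $Z_L$, and then let $L\to\infty$. Almost surely,
$$A_nZ_l\to\Lambda^G\ \text{ in }L^1\quad\text{whenever }l\to\infty\text{ and }n/n_l\to\infty.\tag{9}$$

**Step 2: the intensity.** Let $r$ run through $r_i=e^{-\sqrt i}$, and let $l=l(r)$ be the largest integer with $\sigma_l\ge l^6r$. Then $\sigma_l\asymp l^6r$, and each $l$ corresponds to $O(l)$ values of $i$. Consequently, nonnegative random quantities with expectation $O(l^{-3})$ tend to zero almost surely along this sequence. By (8), this applies to $\|r^{-b}P_{l,r}-vZ_l\|_1$.

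Next put $\psi=r^{-b}(1_{G\cap S_r}-P_{l,r})$. Its values at $x\not\sim y$ are uncorrelated. For $x\sim y$, their covariance is at most $Cl^{6b}w_l(x,y)$, by Lemma 3. For large $n$, Lemma 4 gives
$$\mathbb E\|\Pi\psi\|_2^2\le\mathbb E\|A_n\psi\|_2^2\le C\big(r^{-b}/n+l^{6b}2^{-\varepsilon l}\big).$$
Letting $n\to\infty$, we conclude that almost surely
$$r_i^{-b}\,\Pi1_{G\cap S_{r_i}}\to v\Lambda^G\quad\text{in }L^1.\tag{10}$$

Now fix a rational $t>0$, and let $n=\lfloor tr^{-b}\rfloor$. Then $n/n_l\asymp l^{6b-4}\to\infty$. By (8) and (9), almost surely
$$\lambda:=nA_nP_{l,r}\to tv\Lambda^G\quad\text{in }L^1.\tag{11}$$

**Step 3: Poisson approximation.** We use the following form of [2, Theorem 2]. Let $I_\alpha$ be finitely many indicators, each independent of the family $(I_\beta)_{\beta\notin B_\alpha}$, where $\alpha\in B_\alpha$. Their joint law is within total variation $2R$ of that of independent Poisson variables with the same means, where
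$$R=\sum_\alpha\sum_{\beta\in B_\alpha}\mathbb EI_\alpha\,\mathbb EI_\beta+\sum_\alpha\sum_{\beta\in B_\alpha\setminus\{\alpha\}}\mathbb E[I_\alpha I_\beta].$$

Apply this, conditionally on $\mathcal F_l$, to the $2n$ indicators of $G\cap S_r$ along the orbits of two points $x$ and $y$. The neighbourhoods are given by $\sim$. We bound the diagonal terms by (7), and the others by Lemma 3. The first bound of Lemma 4 handles pairs within one orbit. The second, with invariance of $\mu_q$, handles pairs from different orbits. This gives
$$\mathbb E\iint R\,d\mu_q(x)\,d\mu_q(y)\le C\big(nr^{2b}\sigma_l^{-b}+n^2r^b\sigma_l^b2^{-\varepsilon l}\big)\le Cl^{-6}.$$

Let $N^G$ count the visits to $G\cap S_r$ before time $n$. For fixed $k$, put
$$X=\int\Big(1_{\{N^G=k\}}-e^{-\lambda}\frac{\lambda^k}{k!}\Big)d\mu_q.$$
Write $\mathbb E[X^2\mid\mathcal F_l]$ as a double integral over $x$ and $y$. The integrand would vanish if $N^G(x)$ and $N^G(y)$ were independent Poisson variables with means $\lambda(x)$ and $\lambda(y)$. It is therefore at most $4R$, and $\mathbb EX^2\le Cl^{-6}$.

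So $X\to0$ almost surely. Together with (11), this shows that along $r_i$, for all rational $t$ and all $k$,
$$\mu_q(N^G=k)\to\int e^{-tv\Lambda^G}\frac{(tv\Lambda^G)^k}{k!}\,d\mu_q.\tag{12}$$

**Step 4: removing $G$.** By Lemma 1 with $\alpha=m$, as in the proof of Theorem 3, $\mu_f$ almost surely has a density $\rho_f\in L^q$. Averages of $\rho_f$ over small balls converge to it in $L^q$, so
$$r^{-b}\mu_q(S_r)=r^{-b}\int\mu_f(B(w,r))^{q-1}\rho_f(w)\,dw\to c_f.\tag{13}$$
By (10) and (13), the limit $\epsilon_G=\lim_ir_i^{-b}\mu_q(S_{r_i}\setminus G)$ exists almost surely.

For $x$ with distinct coordinates, let $p(x)$ be the density at $0$ of $\Phi(x)$ in the case $h=0$. Fatou's lemma and Lemma 1 give
$$v\int p\,d\mu_q\le\liminf_{r\to0}r^{-b}\,\mathbb E\mu_q(S_r)<\infty,$$
the expectation being taken with $h=0$. A Gaussian density is largest at its mean, so $\mathbb P(x\in S_r)\le vr^bp(x)$ for every $h$. By Fatou's lemma again,
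$$\mathbb E\,\epsilon_G\le v\int_{G^c}p\,d\mu_q.$$
Choose a sequence of good sets along which these integrals are summable. Almost surely, $\epsilon_G\to0$ along it.

By (10), the sequence $r_i^{-b}\Pi1_{S_{r_i}}$ is then Cauchy in $L^1$. Its limit $\Lambda_f$ has mean $c_f$ and satisfies $\|\Lambda_f-v\Lambda^G\|_1\le\epsilon_G$. Furthermore,
$$\mu_q(N_{n,r_i}\ne N^G)\le n\,\mu_q(S_{r_i}\setminus G)\to t\epsilon_G.$$
With (12), this proves (a) and (b) along $r_i$, for rational $t$.

For $r_{i+1}<r\le r_i$, (13) gives $\mu_q(S_{r_i}\setminus S_r)=o(r^b)$. Changing $n$ to $n'$ alters the count on a set of measure at most $|n-n'|\,\mu_q(S_r)$. Hence (a) and (b) hold in general. As $h$ was arbitrary, they hold for a prevalent set of $f$.

**Step 5: weak mixing.** If $T$ is weakly mixing, the product system is ergodic. Then $\Lambda_f=c_f$, and (b) with $k=0$ gives the Gumbel law in (c).

Suppose that $T$ is not weakly mixing. It has a bounded nonzero eigenfunction $e$ with mean zero and eigenvalue of modulus one. The function $\psi(x)=e(x_1)\overline{e(x_2)}$ is invariant and has mean zero. Let $\rho_e$ be the density of the image of $e\,d\mu$ under $f$, so that $|\rho_e|\le\|e\|_\infty\rho_f$. As in (13),
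$$\int\psi\Lambda_f\,d\mu_q=\lim_{r\to0}r^{-b}\int_{S_r}\psi\,d\mu_q=v\int|\rho_e|^2\rho_f^{q-2}.$$
If $\Lambda_f$ is constant, then $\rho_e=0$, and hence $\int ef\,d\mu=0$. This equation defines a proper closed subspace of $C^s$. So $\Lambda_f$ is nonconstant for a prevalent set of $f$.

Finally, by (b), a Gumbel limit for $bM_n-\log n$ would mean that $\int e^{-t\Lambda_f}d\mu_q=e^{-ct^\beta}$ for some $c,\beta>0$ and all $t>0$. Since $\Lambda_f$ has finite positive mean, this forces $\beta=1$, and then $\Lambda_f$ is constant. This contradiction completes the proof of (c). ∎

## References

1. R. Aimino, T. Caby, J. M. Freitas, D. Sá Pinho, *Distributional results for the shortest distance between trajectories of different dynamics*, arXiv:2606.30998.
2. R. Arratia, L. Goldstein, L. Gordon, *Two moments suffice for Poisson approximations: the Chen–Stein method*, Ann. Probab. 17 (1989).
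3. V. Baladi, *Positive Transfer Operators and Decay of Correlations*, World Scientific, 2000.
4. V. Barros, A. Coutinho, *Shortest distance between observed orbits in distinct dynamical systems*, arXiv:2512.18050.
5. T. Caby, *Matching of observations of dynamical systems, with applications to sequence matching*, arXiv:2208.09294.
6. T. Caby, D. Faranda, G. Mantica, S. Vaienti, P. Yiou, *Generalized dimensions, large deviations and the distribution of rare events*, Physica D 400 (2019).
7. R. Cluckers, D. J. Miller, *Stability under integration of sums of products of real globally subanalytic functions and their logarithms*, Duke Math. J. 156 (2011).
8. Z. Coelho, P. Collet, *Asymptotic limit law for the close approach of two trajectories in expanding maps of the circle*, Probab. Theory Related Fields 99 (1994).
9. G. Comte, J.-M. Lion, J.-P. Rolin, *Nature log-analytique du volume des sous-analytiques*, Illinois J. Math. 44 (2000).
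10. A. Coutinho, R. Lambert, J. Rousseau, *Matching strings in encoded sequences*, arXiv:1903.09625.
11. K. Falconer, Y. Xiao, *Generalized dimensions of images of measures under Gaussian processes*, arXiv:1212.2383.
12. M. Hirata, B. Saussol, S. Vaienti, *Statistics of return times: a general framework and new applications*, Comm. Math. Phys. 206 (1999).
13. B. Hunt, V. Kaloshin, *How projections affect the dimension spectrum of fractal measures*, Nonlinearity 10 (1997).
14. B. Hunt, T. Sauer, J. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992).
15. G. Keller, C. Liverani, *Rare events, escape rates and quasistationarity: some exact formulae*, J. Stat. Phys. 135 (2009).
16. I. Kontoyiannis, *Asymptotic recurrence and waiting times for stationary processes*, J. Theoret. Probab. 11 (1998).
17. K. Krzyżewski, *On analytic invariant measures for expanding mappings*, Colloq. Math. 46 (1982).
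18. P. Major, *Poisson law for the number of lattice points in a random strip with finite area*, Probab. Theory Related Fields 92 (1992); Ya. G. Sinai, *Poisson distribution in a geometric problem*, Adv. Soviet Math. 3 (1991).
19. H. P. Rosenthal, *On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables*, Israel J. Math. 8 (1970).
20. B. Saussol, *Recurrence rate in rapidly mixing dynamical systems*, Discrete Contin. Dyn. Syst. 15 (2006).
21. P. Shmerkin, V. Suomala, *Spatially independent martingales, intersections, and applications*, Mem. Amer. Math. Soc. 251 (2018).
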